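\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{remark}{Remark}

\title{On the abundance of global resonance in area-preserving maps with homoclinic tangencies.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study homoclinic tangencies of area-preserving maps which are accompanied by KAM-stable elliptic periodic orbits of all large return times. The known conditions for this phenomenon are extended to a criterion for tangencies of any finite order. We then show that it arises, with no condition on the invariants of the initial tangency, in every general two parameter unfolding of a cubic tangency. For reversible maps it arises in every general one parameter unfolding of a quadratic tangency to a symmetric saddle. In particular, it occurs in the standard map for a dense set of large parameter values.
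\end{abstract}

\section{Introduction.}

When a quadratic homoclinic tangency of a two-dimensional symplectic map is split, elliptic periodic orbits are born \cite{MR97}. The simplest ones, called single-round, follow the homoclinic orbit once and make $k$ turns near the saddle. As a rule, those with different large $k$ do not coexist.

Gonchenko and Shilnikov \cite{GS01,GS03} found an exception, the \emph{global resonance}. If one invariant of the tangency, $\alpha$, vanishes and another one satisfies $-3<s_0<1$, then the map has single-round elliptic orbits for all large $k$ simultaneously. They are KAM-stable apart from a few values of $s_0$. We call such a sequence of stable orbits a \emph{complete cascade}. Its unfolding was described in \cite{GG09}. Delshams, Gonchenko and Gonchenko \cite[Theorems 2--4]{DGG} obtained the phenomenon for all area-preserving maps with quadratic tangencies, orientable or not. Muni, McLachlan and Simpson \cite{MMS,MMS2} studied its analogue for periodic sinks and proved that, for quadratic tangencies, the resonance is necessary. Bifurcations of symplectic cubic tangencies were analysed in \cite{GGO}.

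In these works the resonance and the inequality for $s_0$ are hypotheses. They are hard to check, and we know of no classical family for which they have been verified. Infinitely many elliptic orbits are known to coexist on residual subsets of Newhouse intervals \cite{Du08}, in particular for the standard map \cite{Du94,DeS}. But there the orbits are obtained one at a time, and no arithmetic progression of periods results.

Our aim is to remove these hypotheses. The results are the following.
\begin{itemize}
\item For a tangency of \emph{any finite order}, and for all orientation types, we decide whether the elliptic orbits in question exist, up to borderline values of one invariant (Theorem~\ref{th:crit}). For quadratic tangencies this gives the conditions of \cite{DGG}.
\item \emph{Every} general two parameter unfolding of \emph{every} symplectic cubic tangency contains infinitely many maps with a complete cascade (Theorem~\ref{th:two}). Hence, in a generic two parameter family, such maps accumulate on each map with a homoclinic tangency (Corollary~\ref{cor:gen}).
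\item For reversible maps \emph{one parameter} is enough: the same holds in every general unfolding of a quadratic tangency to a symmetric saddle (Theorem~\ref{th:rev}).
\item The \emph{standard map} has a complete cascade for a dense set of large parameter values (Theorem~\ref{th:std}).
\end{itemize}

In the last three results the cascade belongs to a new saddle periodic orbit, which passes very close to a cubic tangency. The periods in the cascade therefore fill an arithmetic progression whose difference is the period of this saddle. The point of the construction is that the invariants of the new tangency have explicit limits, and these limits always lie in the elliptic range.

Several tools are borrowed. The rescaling to H\'enon-like maps follows \cite{MR97,GST07,DGG}; for cubic tangencies our limit map can also be read off from \cite{GGO}. Time--energy coordinates, and the use of a local integral to measure the splitting, come from the theory of separatrix maps \cite{GL,PT}. The idea of producing a cubic tangency from two quadratic ones is due to Gonchenko, Turaev and Shilnikov, see \cite{GST07}. Symmetric cubic tangencies were singled out as a codimension one phenomenon in \cite{DGGLS}. The limit taken in Section~\ref{sec:sec} is anti-integrable in the sense of \cite{AA}.

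\emph{Section}~\ref{sec:set} introduces the normal forms and the invariants. \emph{Section}~\ref{sec:crit} treats tangencies of arbitrary order. In \emph{Section}~\ref{sec:sec} we construct the new saddles. \emph{Sections}~\ref{sec:two} and~\ref{sec:rev} contain the main theorems. The proof of a technical estimate, Lemma~\ref{lm:H}, is postponed to \emph{Section}~\ref{sec:proof}.

\section{The setting and the invariants of a resonant tangency.}\label{sec:set}

All maps and families are of class $C^\infty$. Symplectic means preserving area and orientation. Let $f$ be an area-preserving diffeomorphism of a surface with the following properties.
\begin{itemize}
\item[{\bf A.}] There is a saddle point $O$ of period $p$, with multipliers $\lambda$ and $\sigma/\lambda$, where $|\lambda|<1$ and $\sigma=\pm1$.
\item[{\bf B.}] The invariant manifolds of the orbit of $O$ have a tangency of finite order $n$ along a homoclinic orbit $\Gamma$. Here $n=1$ for a quadratic tangency and $n=2$ for a cubic one.
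\end{itemize}
The \emph{local map} is $T_0=f^p$ near $O$. Choose points $M^-\in W^u_{loc}(O)$ and $M^+=f^q(M^-)\in W^s_{loc}(O)$ of $\Gamma$. The \emph{global map} is $T_1=f^q$ on a small neighbourhood $\Pi^-$ of $M^-$. The \emph{first return maps} to $\Pi^-$ are $T_k=T_0^kT_1$. Their fixed points correspond to the single-round orbits, of period $q+pk$.

\begin{df}
An elliptic point is \emph{KAM-stable} if it is surrounded by arbitrarily small invariant closed curves. The map $f$ has a \emph{complete cascade} at $\Gamma$ if $T_k$ has a KAM-stable elliptic fixed point for every sufficiently large $k$.
\end{df}

\subsection{Normal forms of the local map.}

\begin{lm}\label{lm:nf}
In suitable $C^\infty$ coordinates,
$$T_0(x,y)=\bigl(xA(xy),\ \sigma y/A(xy)\bigr),\qquad A(0)=\lambda .$$
The density of the invariant area is constant on the axes.
\end{lm}

\begin{proof}
Formally, $T_0$ is canonically conjugate to its Birkhoff normal form $(xA(h),yB(h))$, $h=xy$; for $\sigma=-1$ see \cite[Lemma 2]{DGG}. The Jacobian is $(hAB)'=\sigma$, so $AB=\sigma$. Realize the series $A$ by a smooth function. By the Sternberg--Chen theorem \cite{Ch}, formally conjugate hyperbolic germs are smoothly conjugate. The resulting map preserves $|dx\wedge dy|$. So the density is $T_0$-invariant, and on the axes it equals its value at $O$.
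\end{proof}

For families a rougher form is sufficient.

\begin{lm}\label{lm:cross}
Let $f_\varepsilon$ be a family of symplectic maps satisfying {\bf A}, and let $r<\infty$. For small $\varepsilon$ there are coordinates, $C^r$ also in $\varepsilon$, in which $T_0=(\lambda x(1+O(xy)),\lambda^{-1}y(1+O(xy)))$ and the relation $(x_k,y_k)=T_0^k(x_0,y_0)$ is equivalent to
\begin{equation}\label{eq:cross}
x_k=\lambda^k(x_0+\phi_k),\qquad y_0=\lambda^k(y_k+\psi_k).
\end{equation}
Here $\lambda=\lambda(\varepsilon)$, and $\phi_k,\psi_k$ are functions of $(x_0,y_k,\varepsilon)$ with $C^r$-norm $O(|\lambda(0)|^{k/2})$. If $R$ is an involution with $R(O)=O$ and $RT_0R=T_0^{-1}$, one can also arrange that $R(x,y)=(y,x)$.
\end{lm}

\begin{proof}
Apart from the last sentence, this is a weakened form of \cite[Lemmas 1 and 3]{DGG}, proved in \cite{GST07}. The involution exchanges the axes, so $y\circ R=xw(x,y)$ with $w\ne0$. The identity $RT_0=T_0^{-1}R$ gives $w\circ T_0=w$ on the axes. Hence $w=w(O)+O(xy)$. Taking $y\circ R$ as the new $x$ preserves all the stated properties and makes $R$ the interchange.
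\end{proof}

In these coordinates, too, the density is constant on the axes, since the Jacobian of $T_0$ equals $1$ there.

\subsection{The invariants $D$ and $\kappa$.}

Scale the coordinates of Lemma~\ref{lm:nf} so that $M^-=(0,1)$ and $M^+=(1,0)$. Put $h=xy$ and, on $\Pi^-$, $t=\ln y$. Fix the parity of $k$. Let $\nu=1$ if $T_k$ preserves orientation and $\nu=-1$ otherwise. The increment of $h$ under $T_k$ is
$$\Theta(t,h)=\sigma^k\,h\circ T_1-h .$$
By {\bf B}, $\Theta(t,0)=dt^{n+1}+O(t^{n+2})$ with $d\neq0$.

\begin{df}
The tangency is \emph{globally resonant} if $M^-$ is a critical point of $\Theta$. In that case we set, with derivatives taken at $M^-$,
$$D=\Theta_{th}^2-\Theta_{tt}\Theta_{hh},\qquad
\kappa=\begin{cases}-\sqrt D&\text{if } n=1,\ D\ge0,\\ \Theta_{th}&\text{if } n\ge2.\end{cases}$$
\end{df}

\begin{remark}\label{rem:s0}
Let $n=1$. In the notation of \cite{DGG}, resonance means $\sigma^kcx^+=y^-$, that is, $\alpha=0$ or $\alpha=-2$. Expanding $h\circ T_1$ to second order gives
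$$D=(f_{11}x^+-1-\nu)^2-4dx^+(ac+f_{20}x^+)=(1+\nu)^2-4s_0 .$$
So the conditions $-3<s_0<1$ and $-1<s_0^{nor}<0$ of that paper read $0<D<16$ for $\nu=1$ and $0<D<4$ for $\nu=-1$.
\end{remark}

We shall have to compute these invariants in other coordinates. Let $f$ preserve a symplectic form $\omega$. By iteration, $h$ extends along compact arcs of $W^s(O)$ and $W^u(O)$. Moving $M^\pm$ along $\Gamma$ only composes $\Theta$ with a symplectic map. Replacing $h$ by $H=C_1h+C_2h^2$, $C_1\neq0$, multiplies $\Theta$ by a function equal to $C_1$ at $M^-$. Therefore one may use $\Theta=H\circ T_1-H$ in the definition of resonance, and then:
\begin{itemize}
\item[(a)] $D$ is the ratio of the Hessian determinants of $\Theta$ at $M^-$ and of $H$ at $O$, both taken relative to $\omega$;
\item[(b)] for $n\ge2$, $\kappa$ is the ratio of $d^2\Theta(\mathbf e,\mathbf e')/\omega(\mathbf e,\mathbf e')$ at $M^-$ to $d^2H(\mathbf e,\mathbf e')/\omega(\mathbf e,\mathbf e')$ at $O$, where $\mathbf e$ is tangent and $\mathbf e'$ is transverse to $W^u$.
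\end{itemize}
We also note a property of any smooth first integral $H$ of $T_0$.
\begin{itemize}
\item[(c)] The Hamiltonian field of $H$ is invariant and tangent to $W^s$. So it equals $C\chi\,\partial_\chi$ there, where $\chi$ is a linearizing coordinate on $W^s$. The same holds on $W^u$. Thus $dH$ on $W^s\cup W^u$ is determined by the Hessian of $H$ at $O$.
\end{itemize}

\section{On elliptic orbits near tangencies of arbitrary order.}\label{sec:crit}

The parity of $k$ remains fixed in this section.

\subsection{The rescaling lemma.}

Let $S=-\ln(x\circ T_1)$. By Lemma~\ref{lm:nf}, the map $T_k$ is exactly
\begin{equation}\label{eq:Tk}
\bar h=h+\Theta(t,h),\qquad \bar t=S(t,h)+L_k(\bar h),\qquad
L_k(h)=\ln\frac{h}{\prod_{j=1}^kA(\sigma^jh)} .
\end{equation}
We have $L_k'=1/h+O(k)$, and $L_k$ has a zero $h_*=\lambda^k(1+o(1))$. Put $\delta=h_*$ if $n=1$, and $\delta=|h_*|^{1/n}$ if $n\ge2$.

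\begin{lm}\label{lm:resc}
Let the tangency be globally resonant. After the substitution $t=\delta Y$, $h=h_*(1+\delta Z)$ and a fixed affine change, $T_k$ converges with all derivatives on compact sets to
\begin{equation}\label{eq:hen}
\bar X=Y,\qquad \bar Y=-\nu X+(1+\nu)Y+\varphi(Y).
\end{equation}
For $n=1$, $\varphi$ is a quadratic polynomial with discriminant $D$. For $n\ge2$, $\varphi=\kappa Y+d\,\mathrm{sign}(\lambda^k)\,Y^{n+1}$.
\end{lm}

\begin{proof}
If $n=1$, then $\Theta/(h_*\delta)$ tends to $\frac12(\Theta_{tt}Y^2+2\Theta_{th}Y+\Theta_{hh})$. If $n\ge2$, then $\Theta=\kappa th+dt^{n+1}+O(|t|^{n+2}+t^2|h|+h^2)$, and $\Theta/(h_*\delta)$ tends to the stated polynomial. Thus $\bar Z=Z+\varphi(Y)+o(1)$.

The density is the same at $M^-$ and $M^+$, so $S_t(1+\Theta_h)-S_h\Theta_t=\nu$ at $M^-$. At resonance this says $S_t=\nu$. Also $L_k(\bar h)/\delta=\bar Z+o(1)$. Hence $\bar Y=\nu Y+\bar Z+a+o(1)$, where $a=S_h(M^-)$ for $n=1$ and $a=0$ otherwise. It remains to put $X=\nu(Y-Z-a)$.
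\end{proof}

\subsection{On the limit H\'enon-like maps.}

Let $D>0$. Set $\rho=1$ if $n$ is odd or $\kappa d\lambda^k<0$, and $\rho=-1$ otherwise. A common affine change of $X$ and $Y$ gives
$$\varphi=\kappa g,\qquad g(Y)=Y-\rho Y^{n+1}.$$
Here $g'(0)=1$. Nonzero real roots of $g$ exist only for $\rho=1$, and $g'=-n$ at them.

A map reversing orientation has no elliptic fixed points. As in \cite{DGG}, we therefore consider fixed points when $\nu=1$ and $2$-cycles when $\nu=-1$. We call these the \emph{principal orbits}.

For $\nu=1$, the fixed points of (\ref{eq:hen}) are given by $X=Y$, $g(Y)=0$, and have trace $2+\kappa g'(Y)$. For $\nu=-1$, the fixed points of the second iterate are given by $g(X)=g(Y)=0$, and have trace $2+\kappa^2g'(X)g'(Y)$. Put
$$\mathcal S=\begin{cases}
\{2+\kappa,\ 2-n\kappa\}&\text{if }\nu=1,\ \rho=1,\\
\{2+\kappa\}&\text{if }\nu=1,\ \rho=-1,\\
\{2-n\kappa^2\}&\text{if }\nu=-1,\ \rho=1,\\
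\emptyset&\text{if }\nu=-1,\ \rho=-1.
\end{cases}$$
Every element of $\mathcal S$ is the trace of a principal orbit, and the remaining traces listed above exceed $2$.

\begin{lm}\label{lm:twist}
For each $n$ there is a finite set $\mathcal E_n$ with the following property. If $\kappa\notin\mathcal E_n$, then every elliptic principal orbit of {\rm(\ref{eq:hen})} has, for some $l$, no resonances of order $\le2l+2$ and a nonzero $l$-th Birkhoff coefficient.
\end{lm}

\begin{proof}
For even $n$ the function $g$ is odd, so the root $-1$ may be ignored. Three cases remain. In each we write the map as a polynomial family $F_s=\mathrm{id}+sV+O(s^2)$.

For $\nu=1$, take $s=\sqrt{|\kappa|}$ and the coordinates $Y$, $(Y-X)/s$. The field $V$ corresponds to $\ddot Y=-g(Y)$ at $Y=0$ if $\kappa<0$, and to $\ddot Y=g(Y)$ at $Y=1$ if $\kappa>0$. For $\nu=-1$, take the second iterate and $s=\kappa$. Then $V=(g(Y),g(X))$, considered at $(0,1)$.

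In each case $V$ is a Hamiltonian field with a nondegenerate centre. If $\rho=-1$, the period of the surrounding ovals tends to $0$ at infinity. If $\rho=1$, the ovals extend up to a saddle, and the period tends to infinity. (In the third case the integral is $\int_0^Xg+\int_Y^1g$, a sum of two wells of equal depth.) The period is analytic in the energy, also at the centre, and it is not constant. So some Birkhoff coefficient $b_l$ of $V$ is nonzero.

Normalize $F_s$ up to order $2l+1$. The linear step is analytic at $s=0$. At each later step the terms to be removed are $O(s)$, while the divisors $e^{ij\psi(s)}-1$, with $e^{\pm i\psi(s)}$ the multipliers, have simple zeros at $s=0$. Hence the normalizing change is analytic at $s=0$, where it normalizes $V$. The $l$-th coefficient of $F_s$ is therefore $sb_l+O(s^2)$.

This coefficient is an algebraic function of $s$, meromorphic on the interval of ellipticity. So it has finitely many zeros. We put in $\mathcal E_n$ the corresponding values of $\kappa$ and those giving resonances of order $\le 2l+2$.
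\end{proof}

\subsection{The criterion.}

\begin{theorem}\label{th:crit}
Let $f$ satisfy {\bf A} and {\bf B}. For all sufficiently large $k$ of the given parity the following holds.

{\rm 1)} If the tangency is not globally resonant, or if $D<0$, then $T_k$ has no elliptic principal orbit.

{\rm 2)} Let it be globally resonant with $D>0$. For each element of $\mathcal S\cap(-2,2)$, the map $T_k$ has an elliptic principal orbit whose trace tends to this element. If $\mathcal S\cap[-2,2]=\emptyset$, it has no elliptic principal orbit.

{\rm 3)} The orbits given by item {\rm 2} are KAM-stable if $\kappa\notin\mathcal E_n$. For $n=2$ and $\nu=1$, those with limit trace $2+\kappa$ are KAM-stable whenever $-4<\kappa<0$, $\kappa\ne-3$.
\end{theorem}

\begin{proof}
Let $(t_1,h_1)$, $(t_2,h_2)$ be the points of a principal orbit of $T_k$; they coincide if $\nu=1$. Put $t_*=\max|t_j|$. The $h_j$ are exponentially small in $k$, hence so are the values $\Theta(t_j,h_j)$. By {\bf B}, $t_*\to0$. The second equation of (\ref{eq:Tk}) now gives $h_j/\lambda^k\to1$, and then
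\begin{equation}\label{eq:apr}
|h_j-h_*|+|\Theta(t_j,h_j)|=O\bigl(|\lambda|^k(t_*+|\lambda|^k)\bigr).
\end{equation}

Suppose there is no resonance, that is, $\Theta_h(M^-)\neq0$. Then (\ref{eq:apr}) shows that $|t_j|^{n+1}$ is comparable to $|\lambda|^k$. So $w_j=\lambda^{-k}\Theta_t(t_j,h_j)\to\infty$. In the coordinates $(t,\lambda^{-k}h)$ we have
$$w_j^{-1}DT_k(t_j,h_j)\to\begin{pmatrix}1&0\\1&0\end{pmatrix}.$$
Hence the trace of the orbit tends to infinity.

At resonance, $\Theta=dt^{n+1}(1+o(1))+O(|th|+h^2)$. Then (\ref{eq:apr}) yields $t_*=O(\delta)$ and $h_j-h_*=O(h_*\delta)$. So all principal orbits stay bounded in the coordinates of Lemma~\ref{lm:resc}. Their limit points are fixed by (\ref{eq:hen}) if $\nu=1$, and by its square if $\nu=-1$. For $D<0$ there are no such points. For $D>0$ their traces were found above, and those with trace different from $2$ persist for large $k$. This proves items 1 and 2.

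The invariant density in the rescaled coordinates, suitably normalized, tends to $1$ with all derivatives. So the Birkhoff coefficients converge to those of the limit map. By Moser's theorem \cite{Mo}, an elliptic point with the property in Lemma~\ref{lm:twist} is KAM-stable. This gives the first part of item 3.

For the second part, write the limit map as $\bar X=Y$, $\bar Y=-X+2Y\cos\psi+\beta Y^3$, with $\beta\neq0$ and $\psi\ne2\pi/3$. In the coordinate $w=e^{i\psi}Y-X$ it is
$$w\mapsto e^{i\psi}\Bigl(w+\frac{i\beta}{8\sin^3\psi}(w-w^*)^3\Bigr),$$
where $*$ denotes conjugation. The coefficient of $|w|^2w$ is nonzero, and its modulus is three times that of the coefficient of $w^{*3}$. The quadratic terms of $T_k$ tend to zero and are nonresonant. So, in the third order normal form of $T_k$, the first of these two coefficients is still the larger in modulus.

If the multipliers of $T_k$ differ from $\pm i$, Moser's theorem applies with $l=1$. If they equal $\pm i$, then $T_k^4$ agrees up to $O(|w|^4)$ with the time-one map of a sign-definite quartic Hamiltonian. This is the stable case of the $1{:}4$ resonance: the small twist theorem \cite{Mo} applies in the action--angle variables of that Hamiltonian, see \cite{Si}.
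\end{proof}

For $n=1$, Remark~\ref{rem:s0} turns item 2 into the coexistence conditions of \cite[Theorems 2--4]{DGG}. The theorem leaves open the borderline cases $D=0$ and $-2\in\mathcal S$.

\section{Secondary saddles near a cubic tangency.}\label{sec:sec}

From now on all maps are symplectic. Let $f_0$ satisfy {\bf A} and {\bf B} with $n=2$, and let $f_\varepsilon$ be a family containing it. Use the coordinates of Lemma~\ref{lm:cross}, with $r$ large, scaled so that $M^-=(0,1)$ and $M^+=(1,0)$. With $v=y-1$, the global map is
\begin{equation}\label{eq:T1}
\begin{aligned}
\bar x&=1+bv+O(|\varepsilon|+|x|+v^2),\\
\bar y&=\mu_1+\mu_2v+cx+dv^3+O\bigl(|\varepsilon|v^2+v^4+|x|(|\varepsilon|+|x|+|v|)\bigr).
\end{aligned}
\end{equation}
Here $b,c,d$ are constants, $bc=-1$, $d\neq0$, and $\mu_1,\mu_2$ are functions of $\varepsilon$ vanishing at $0$. We assume one of two conditions.
\begin{itemize}
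\item[{\bf C.}] $\varepsilon=(\mu_1,\mu_2)$. This is a \emph{general two parameter unfolding}.
\item[{\bf C$'$.}] $\varepsilon=\mu_2$, $\mu_1\equiv0$ and $c=1$. This case will arise for reversible maps.
\end{itemize}

\subsection{Transitions between strips.}

Let $\lambda$ now stand for $\lambda(0)$. Take a large even integer $i$, and define a small number $\ell$ and bounded parameters $m_1,m_2$ by
$$d\ell^3=\lambda^i,\qquad \mu_1=\lambda^i(1-c+m_1),\qquad \mu_2=\lambda^im_2/\ell .$$
Thus $\varepsilon=O(\ell^2)$. Under {\bf C$'$} we have $m_1=0$. Put
$$P(Y)=Y^3+m_2Y+m_1 .$$
For functions, the symbol $O(\ell^j)$ will include derivatives, up to any fixed order, with respect to their arguments and to $m_1,m_2$.

Let $k-i$ be a fixed even integer and $e=\lambda^{k-i}$. The points near $M^+$ that arrive near $M^-$ after $k$ iterations of $T_0$ form a strip. By (\ref{eq:cross}) we can introduce coordinates $(u,v)$ on it by $x_0=1+bu$, $y_k=1+v$. Let $B_e$ be a small square centred at $u=v=0$, of size independent of $i$. Up to a factor which does not depend on $e$, the area form on $B_e$ is
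\begin{equation}\label{eq:area}
(e+O(\ell))\,du\wedge dv .
\end{equation}

\begin{lm}\label{lm:trans}
For $v=\ell Y$ with bounded $Y$, the transition $T_1T_0^k$ from $B_e$ to $B_{e'}$ is
\begin{equation}\label{eq:trans}
\bar u=\ell Y+O(\ell^2),\qquad
eu+e'\bar v=P(Y)+c(e-1)-(e'-1)+O(\ell),
\end{equation}
where the remainders are functions of $(u,Y)$.
\end{lm}

\begin{proof}
We have $\lambda(\varepsilon)^k=\lambda^k(1+O(i\ell^2))$ and $\phi_k,\psi_k=O(|\ell|^{3/2})$. Hence in (\ref{eq:T1}) we must put $x=\lambda^ie(1+bu+O(\ell))$ and $\bar y=\lambda^ie'(1+\bar v+O(\ell))$. The remainders there are $O(\ell^2)$ and $O(\ell^4)$. Divide the second equation by $\lambda^i$ and use $bc=-1$.
\end{proof}

\subsection{The new saddle and its local integral.}

Fix $s\in\{2,3\}$ and even powers $e_0,\dots,e_{s-1}$ of $\lambda$, with $e_0=1$ and the others different from $1$. Indices are taken modulo $s$. Let $(m_1,m_2)$ range over a small neighbourhood of a point at which each polynomial
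$$P_j=P+c(e_j-1)-(e_{j+1}-1)$$
has a simple real root $z_j$. Let $\zeta_j$ be the local inverse of $P_j$ with $\zeta_j(0)=z_j$. Solving (\ref{eq:trans}) for $Y$, we obtain a transition from $B_{e_j}$ to $B_{e_{j+1}}$ in the cross form
\begin{equation}\label{eq:reg}
\bar u=\ell\zeta_j(e_ju+e_{j+1}\bar v)+O(\ell^2),\qquad
v=\ell\zeta_j(e_ju+e_{j+1}\bar v)+O(\ell^2),
\end{equation}
with remainders depending on $(u,\bar v)$.

The right-hand sides and their derivatives are $O(\ell)$. By the contraction principle, the cycle of transitions (\ref{eq:reg}) has a unique periodic orbit, and this orbit is a saddle. The graph transform, which is a contraction for the same reason, gives its invariant manifolds across the whole of $B_{e_j}$:
\begin{equation}\label{eq:W}
\begin{aligned}
W^s:\quad v&=\ell w^s_j(u), & w_j^s&=\zeta_j(e_ju)+O(\ell),\\
W^u:\quad u&=\ell w^u_j(v), & w_j^u&=\zeta_{j-1}(e_jv)+O(\ell).
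\end{aligned}
\end{equation}
Let $\hat O$ be the point of this orbit in $B_1$. Put $z_+=z_{s-1}$ and $z_-=z_0$. Then $\hat O=\ell(z_+,z_-)+O(\ell^2)$ and
\begin{equation}\label{eq:zpm}
P(z_+)=c(1-e_{s-1}),\qquad P(z_-)=e_1-1 .
\end{equation}

Let $\hat h$ be the integral given by Lemma~\ref{lm:nf} for the saddle $\hat O$, extended along the curves (\ref{eq:W}). The unstable multiplier of $\hat O$ is unbounded as $\ell\to0$. Nevertheless, $\hat h$ admits uniform estimates. Put
$$Q_\pm(z)=\frac{(z-z_\pm)P''(z_\pm)}{2P'(z_\pm)^2}-\frac1{P'(z_\pm)} .$$

\begin{lm}\label{lm:H}
There is a function $H=C_1\hat h+C_2\hat h^2$ with the following properties in $B_1$, uniformly for bounded $z$. At the point of $W^s$ with $u=\ell z$,
$$H_u=O(\ell^2),\quad H_v=\ell(z-z_+)+O(\ell^2),\quad H_{vv}=2\ell Q_+(z)+O(\ell^2).$$
At the point of $W^u$ with $v=\ell z$,
$$H_v=O(\ell^2),\quad H_u=\ell(z-z_-)+O(\ell^2),\quad H_{uu}=2\ell Q_-(z)+O(\ell^2).$$
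At both points $H_{uv}=1+O(\ell)$ and $H_{uu},H_{vv}=O(\ell)$. The differential $dH$ on $W^s\cup W^u$ depends continuously on the parameters.
\end{lm}

The proof is given in Section~\ref{sec:proof}.

\subsection{The invariants of the new tangency.}

As a global map $\hat T_1$ for $\hat O$ we take the transition from $B_1$ to itself:
\begin{equation}\label{eq:hatT}
\bar u=\ell Y+O(\ell^2),\qquad \bar v=P(Y)-u+O(\ell).
\end{equation}
Parametrize $W^u$ by $Y$. The deviation of its image from $W^s$ is
$$\Delta(Y)=\bar v-\ell w_0^s(\bar u)=P(Y)+O(\ell).$$
A multiple zero $z$ of $\Delta$ gives a homoclinic tangency to $\hat O$. Its order is $1$ or $2$, since $\Delta'''\ne0$.

\begin{lm}\label{lm:inv}
Let $\Theta=H\circ\hat T_1-H$, regarded as a function of $(u,Y)$. The tangency at $Y=z$ is globally resonant if and only if the derivative
\begin{equation}\label{eq:res}
\Theta_u=\ell(z_++z_--2z)+O(\ell^2)
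\end{equation}
vanishes at it. In that case
\begin{equation}\label{eq:D}
D=4+2(z_+-z)P''(z)\bigl(Q_+(z)-Q_-(z)\bigr)+O(\ell).
\end{equation}
If, in addition, the tangency is cubic, then $\kappa=-2+O(\ell)$.
\end{lm}

\begin{proof}
At the tangency $P'(z)=O(\ell)$. So (\ref{eq:hatT}) gives
$$\bar u_Y=\ell+O(\ell^2),\qquad \bar v_u=-1+O(\ell),\qquad \bar v_{YY}=P''(z)+O(\ell).$$
All other first and second derivatives are $O(\ell^2)$ for $\bar u$ and $O(\ell)$ for $\bar v$. Differentiate $\Theta=H(\bar u,\bar v)-H(u,\ell Y)$ and insert Lemma~\ref{lm:H}. This gives (\ref{eq:res}) and, with errors $O(\ell^2)$,
$$\Theta_{uY}=-2\ell,\qquad \Theta_{YY}=\ell(z-z_+)P''(z),\qquad \Theta_{uu}=2\ell(Q_+-Q_-).$$
The vector $\mathbf e=\partial_Y+O(\ell^2)\partial_u$ is tangent to $W^u$, and $d\Theta(\mathbf e)=0$ at a tangency. So resonance means $\Theta_u=0$.

At $\hat O$ we have $H_{uY}=\ell+O(\ell^2)$, $H_{uu}=O(\ell)$ and $H_{YY}=O(\ell^3)$. By (\ref{eq:area}), the density is constant up to a factor $1+O(\ell)$. The formulas for $D$ and $\kappa$ follow from (a) and (b), with $\mathbf e'=\partial_u$.
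\end{proof}

\section{On complete cascades in two parameter general unfoldings.}\label{sec:two}

\begin{theorem}\label{th:two}
Let $f_\varepsilon$ be any general two parameter unfolding of a cubic homoclinic tangency in the class of symplectic maps. Then there are nonzero values of $\varepsilon$, arbitrarily close to $0$, for which $f_\varepsilon$ has a saddle periodic orbit with a globally resonant quadratic tangency and a complete cascade at it.
\end{theorem}

\begin{proof}
\emph{Choice of the cycle.} Consider the function
$$D_0(\theta)=4+\frac{8\theta^2(5-12\theta^2)}{(1-4\theta^2)^2},\qquad |\theta|<\frac13 .$$
It increases strictly with $\theta^2$, and
\begin{equation}\label{eq:range}
4\le D_0(\theta)<\frac{364}{25}<16 .
\end{equation}
Take $s=3$, $e_1=\lambda^2$ and $e_2=\lambda^{2j}$, where the integer $j\neq0$ has the sign of $c$. The right-hand side of
$$\frac{1+3\theta}{1-3\theta}=\frac{c(1-e_2)}{1-e_1}$$
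is then positive, so this equation defines $\theta\in(-\frac13,\frac13)$. Different $j$ give different $\theta$. Fix $j$ so that $\theta\neq0$ and $-\sqrt{D_0(\theta)}\notin\mathcal E_1$. Define $L>0$ by $L^3(1-3\theta)=1-e_1$, and put $z^*=\theta L$.

For $(m_1,m_2)=(2z^3,-3z^2)$ we have
$$P(z+w)=w^2(w+3z).$$
When $z=z^*$, equations (\ref{eq:zpm}) therefore have the roots $z_\pm=z^*\pm L$, and
\begin{equation}\label{eq:Pder}
P'(z_\pm)=3L^2(1\pm2\theta)\ne0,\qquad P''(z_\pm)=\pm6L(1\pm\theta).
\end{equation}
The remaining cubic $P_1$ has no triple root, because $m_2\neq0$. So it has a simple real root. The construction of Section~\ref{sec:sec} thus applies near these values of $m_1,m_2$.

\emph{Tangency and resonance.} For $z$ near $z^*$, the equations $\Delta(z)=\Delta'(z)=0$ have a solution $(m_1,m_2)=(2z^3,-3z^2)+O(\ell)$, continuous in $z$. The tangency is quadratic, since $\Delta''(z)=6z+O(\ell)\neq0$.

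Along this curve of parameters, $z_\pm=z+w_\pm(z)+O(\ell)$, where $w_\pm^2(w_\pm+3z)$ are constant and $w_\pm(z^*)=\pm L$. By (\ref{eq:res}),
$$\Theta_u/\ell=w_+(z)+w_-(z)+O(\ell).$$
Now $w_\pm'(z^*)=-1/(1\pm2\theta)<0$, so $w_++w_-$ has a simple zero at $z^*$. By continuity, for every small $\ell$ there is $z=z^*+O(\ell)$ at which $\Theta_u=0$. The corresponding tangency is globally resonant.

\emph{Ellipticity.} From (\ref{eq:Pder}) we obtain, up to $O(\ell)$,
$$Q_\pm=-\frac{2\pm3\theta}{3L^2(1\pm2\theta)^2},\qquad
Q_+-Q_-=\frac{10\theta-24\theta^3}{3L^2(1-4\theta^2)^2}.$$
Also $(z_+-z)P''(z)=6\theta L^2+O(\ell)$. So (\ref{eq:D}) becomes $D=D_0(\theta)+O(\ell)$.

By (\ref{eq:range}) and the choice of $j$, for small $\ell$ the number $\kappa=-\sqrt D$ lies in $(-4,0)\setminus\mathcal E_1$. For a symplectic map, $\nu=1$ and $\Theta$ is the same for both parities. Theorem~\ref{th:crit}, applied to the trace $2+\kappa$, gives a complete cascade. Finally, $\mu_2\neq0$ and $\varepsilon\to0$ as $i\to\infty$.
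\end{proof}

Consider the Baire space of $C^\infty$ families of symplectic diffeomorphisms of a closed surface, parametrized by a closed two-dimensional disc.

\begin{cor}\label{cor:gen}
For a residual set of families, every interior parameter value with a homoclinic tangency is a limit of values with a complete cascade.
\end{cor}

\begin{proof}
Let $B$ run over a countable base of the open parameter disc. Let $\mathcal U_B$ be the set of families that unfold generally a cubic tangency at some point of $B$. It is open by the implicit function theorem. So the families lying on none of the boundaries $\partial\mathcal U_B$ form a residual set.

Suppose such a family has a tangency at $\varepsilon_0\in B$. By \cite{GST07}, a symplectic map with a homoclinic tangency is a $C^\infty$-limit of symplectic maps $\tilde f$ with homoclinic tangencies of arbitrarily high order. The family $\tilde f f_{\varepsilon_0}^{-1}f_\varepsilon$ is close to $f_\varepsilon$ and contains $\tilde f$. Compose it with a small parameter dependent Hamiltonian diffeomorphism supported near one tangency point. In this way one can add any small polynomial to the local splitting function. So the tangency can be made cubic and generally unfolded.

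Hence the family lies in $\overline{\mathcal U_B}$, and therefore in $\mathcal U_B$. Theorem~\ref{th:two} gives a complete cascade at a point of $B$.
\end{proof}

\section{On complete cascades in one parameter reversible families.}\label{sec:rev}

By Theorem~\ref{th:crit}, a complete cascade at a tangency of finite order requires one more equality, the resonance. We now show that a reversing symmetry can supply it. A family is \emph{reversible} if $Rf_\mu R=f_\mu^{-1}$ for a smooth involution $R$. An orbit is \emph{symmetric} if it is $R$-invariant. A quadratic tangency is \emph{unfolded generally} if the two manifolds move through each other with nonzero speed.

\begin{theorem}\label{th:rev}
Let $f_\mu$ be a one parameter reversible family of symplectic maps. Suppose that at $\mu=0$ it unfolds generally a quadratic homoclinic tangency to a symmetric saddle periodic orbit. Then there are values of $\mu$, arbitrarily close to $0$, for which $f_\mu$ has a symmetric saddle periodic orbit with a globally resonant cubic tangency and a complete cascade at it.
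\end{theorem}

The initial homoclinic orbit need not be symmetric.

\begin{proof}
Each map $Rf_\mu^j$ is also a reversing involution, so we may assume $R(O)=O$. Take the coordinates of Lemma~\ref{lm:cross} with $R(x,y)=(y,x)$. The reversing involution $RT_0^k$ acts on the $k$-th strip by interchanging $x_0$ and $y_k$.

\emph{Step 1: a symmetric cubic tangency.} Reparametrize the family, and scale $x$ and $y$ by a common factor depending on $\mu$. We may then write the arc of the unstable manifold near the tangency as
$$y=\mu+a(x-1)^2+O(|x-1|^3),\qquad a=a(\mu)\neq0 .$$
Let $y_0=\Phi_k(x_0,y_k,\mu)$ be the second equation of (\ref{eq:cross}), and let $\mu^{(k)}\to0$ solve $\mu=\Phi_k(1,1,\mu)$. With $\lambda$ and $a$ evaluated at $\mu^{(k)}$, put
$$x_0=1+\lambda^kX/a,\qquad y_k=1+\lambda^kY/a,\qquad \mu=\mu^{(k)}-\lambda^{2k}C/a .$$
The arc becomes the graph $Y=G(X)$, where $G=X^2-C+o(1)$ with derivatives. Its mirror image $X=G(Y)$ is an arc of the stable manifold.

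In the limit $k\to\infty$, for $C=3/4$, the function $G$ has the fixed point $-1/2$ with $G'=-1$. This derivative passes through $-1$ with nonzero speed as $C$ varies. Moreover, at $C=3/4$,
$$G(G(X))-X=(X+\tfrac12)^3(X-\tfrac32).$$
By the implicit function theorem, for large $k$ there is a parameter value $\mu^*$ with a fixed point at which $G'=-1$. At such a point $(G\circ G)''=0$ automatically, while $(G\circ G)'''\ne0$ by continuity. So the two arcs have a cubic tangency on the diagonal, and their common tangent is reversed by $RT_0^k$. The symmetric homoclinic point persists for $\mu$ near $\mu^*$, and the angle at it changes with nonzero speed.

Fix $k$ and take $\mu^*$ as the new origin of the parameter. Choose $M^-$ on this homoclinic orbit and $M^+=R(M^-)$. Scale so that $M^-=(0,1)$ for all $\mu$. Then in (\ref{eq:T1}) we have $\mu_1\equiv0$, and $\mu_2$ can serve as the parameter. The involution $RT_1$ fixes $M^-$ and is conjugate to $RT_0^k$ by an iterate of $f_\mu$. So at $\mu^*$ it reverses the tangent to $W^u$. This gives $b=-1$ and $c=1$, and condition {\bf C$'$} holds.

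\emph{Step 2: a symmetric secondary tangency.} Apply Section~\ref{sec:sec} with $s=2$, $e_1=\lambda^2$ and small $m_2$. The polynomial $P=Y^3+m_2Y$ is odd, and (\ref{eq:zpm}) has simple roots $z_+=-z_-$.

On each of the two strips the interchange reads $(u,v)\mapsto(-v,-u)$. It carries the new saddle orbit to a periodic orbit of the same transitions (\ref{eq:reg}). By uniqueness, the orbit is symmetric. Thus the involution $\iota=RT_0^i$ of $B_1$ fixes $\hat O$ and exchanges $W^s$ and $W^u$.

The map $I=\iota\hat T_1=\hat T_1^{-1}\iota$ is an involution too, and by (\ref{eq:hatT})
$$I(u,Y)=(u-P(Y),-Y)+O(\ell).$$
The equation $Y\circ I=Y$ defines an $I$-invariant curve $Y=O(\ell)$. On this curve $I$ is an increasing involution of the variable $u$, hence the identity. The curve meets $W^u$ at one point $M$, which is homoclinic because $I(W^u)=\hat T_1^{-1}(W^s)$.

At $M$ the tangent to $W^u$ is $(O(\ell^2),1)$, and the eigenvector of $DI$ with eigenvalue $-1$ is $(m_2/2+O(\ell),1)$. By the intermediate value theorem they coincide for some $m_2=O(\ell)$. Fix this value. Then $W^u$ and $I(W^u)$ are tangent at $M$. In coordinates where $I$ is a linear reflection, these curves are graphs whose difference is an odd function. So the tangency is not quadratic, and hence it is cubic.

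\emph{Step 3: resonance and stability.} The function $H\circ\iota$ is again a first integral near $\hat O$. It has the same Hessian at $\hat O$ as $H$, because $D\iota$ is an involution exchanging the two eigenlines. By (c), $d(H\circ\iota)=dH$ at $M$. Since $\hat T_1=\iota I$,
$$d\Theta(M)=dH(M)\circ\bigl(DI(M)-\mathrm{id}\bigr).$$
The range of $DI(M)-\mathrm{id}$ is the tangent line to $W^u$, on which $dH$ vanishes. So the tangency is globally resonant.

By Lemma~\ref{lm:inv}, $\kappa=-2+O(\ell)$. The last assertion of Theorem~\ref{th:crit}, for both parities, gives a complete cascade. The parameter values obtained tend to $\mu^*$ as $i\to\infty$, and $\mu^*\to0$ as $k\to\infty$.
\end{proof}

We apply this to the standard map of the torus $\mathbb R^2/\mathbb Z^2$,
$$f_K(x,y)=(2x-y+K\sin2\pi x,\ x).$$

\begin{theorem}\label{th:std}
There is $K_0$ such that $f_K$ has a complete cascade for a dense set of $K\in[K_0,\infty)$. Thus, for each such $K$, there are integers $p,q\geq1$ such that $f_K$ has a KAM-stable elliptic orbit of period $q+pk$ for every large $k$. These orbits converge to the closure of a single homoclinic orbit.
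\end{theorem}

\begin{proof}
Duarte \cite{Du94} constructed, for large $K$, an increasing family of basic sets $\Lambda_K$. They consist of orbits staying away from the lines $x=\pm1/4$, and they contain the saddle $(0,0)$. By \cite[Theorem C]{Du94}, there is $K_0$ such that, for each periodic point of $\Lambda_{K_0}$, the values of $K$ at which its continuation unfolds generally a quadratic homoclinic tangency are dense in $[K_0,\infty)$. The map $f_K$ is reversed by $R(x,y)=(y,x)$, which fixes $(0,0)$. So Theorem~\ref{th:rev} applies at a dense set of $K$.
\end{proof}

\section{The proof of Lemma~\ref{lm:H}.}\label{sec:proof}

We give the argument for $W^s$. The one for $W^u$ is obtained by reversing time and interchanging $u$ and $v$, which preserves the form of (\ref{eq:reg}).

\emph{Coordinates.} In $B_{e_j}$ put
$$\xi=u-\ell w^u_j(v),\qquad \eta=v-\ell w^s_j(u).$$
The invariant manifolds become the axes. Along a transition, $(\xi,\bar\eta)=(u,\bar v)+O(\ell)$. By (\ref{eq:reg}) and (\ref{eq:W}),
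$$\begin{aligned}
\bar\xi&=\ell\bigl[\zeta_j(e_j\xi+e_{j+1}\bar\eta)-\zeta_j(e_{j+1}\bar\eta)+O(\ell)\bigr],\\
\eta&=\ell\bigl[\zeta_j(e_j\xi+e_{j+1}\bar\eta)-\zeta_j(e_j\xi)+O(\ell)\bigr].
\end{aligned}$$
The axes are invariant, so this can be written as
$$\bar\xi=\ell\xi\,U_j(\xi,\bar\eta),\qquad \eta=\ell\bar\eta\,V_j(\xi,\bar\eta).$$
The functions $U_j^{\pm1}$ and $V_j^{\pm1}$ are bounded with their derivatives, uniformly in $\ell$. On $W^s$ the transition is
$$g_j(\xi)=\ell\xi U_j(\xi,0)=\ell\bigl[\zeta_j(e_j\xi)-\zeta_j(0)+O(\ell)\bigr].$$

Choose $C_1$ and $C_2$ so that, in the Taylor series of $H$ at $\hat O$, the coefficient of $\xi\eta$ is $1$ and that of $\xi^2\eta^2$ is $0$. This choice is the same for both directions of time. Transport $H$ to the other strips by the transitions, and expand it along $W^s$ in $B_{e_j}$:
$$H=a_j(\xi)\eta+E_j(\xi)\eta^2+O(\eta^3).$$
No uniformity of this remainder will be needed. Since $H=0$ on $W^u$, we have $E_j(0)=0$. By the normalization, $E_0''(0)=0$.

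\emph{First order.} Let $\chi_j$ be the linearizing coordinate on $W^s$ with $\chi_j(0)=0$ and $\chi_j'(0)=1$. Then
$$\ln\chi_j'(\xi)=\sum_{l\ge0}\ln\frac{g_{j+l}'(\xi_l)}{g_{j+l}'(0)},\qquad \xi_0=\xi,\quad \xi_{l+1}=g_{j+l}(\xi_l).$$
The terms with $l\ge1$ add up to $O(\ell)$, with derivatives. So $\chi_j=g_j/g_j'(0)+O(\ell)$. By (c) and (\ref{eq:area}),
$$a_j=(e_j+O(\ell))\,\chi_j/\chi_j' ,$$
where the first factor is the ratio of the density to its value at $\hat O$. In particular, the $a_j$ are bounded with their derivatives and depend continuously on the parameters.

The coefficient of $\xi^2\eta$ at $\hat O$ is thus $-\zeta_0''(0)/(2\zeta_0'(0))+O(\ell)$. The same computation on $W^u$ gives the coefficient of $\xi\eta^2$:
\begin{equation}\label{eq:E1}
E_0'(0)=-\frac{\zeta_{s-1}''(0)}{2\zeta_{s-1}'(0)}+O(\ell)=\frac{P''(z_+)}{2P'(z_+)^2}+O(\ell).
\end{equation}
Likewise, $E_j'(0)=O(1)$ for all $j$.

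\emph{Second order.} The invariance of $H$ means that its value at $(\xi,\ell\bar\eta V_j)$ equals its value at $(\ell\xi U_j,\bar\eta)$. Compare the coefficients of $\bar\eta^2$:
$$\ell a_j\,\partial_{\bar\eta}V_j+\ell^2V_j^2E_j=E_{j+1}\circ g_j+\ell\xi\,\partial_{\bar\eta}U_j\cdot a_{j+1}'\circ g_j .$$
Here $U_j$, $V_j$ and their derivatives are taken at $\bar\eta=0$. Hence, in the $C^3$-norm,
\begin{equation}\label{eq:E}
V_j^2E_j=\ell^{-2}E_{j+1}\circ g_j+O(\ell^{-1}).
\end{equation}
Differentiating twice at $0$ gives $V_j^2E_j''(0)=U_j^2E_{j+1}''(0)+O(\ell^{-1})$. Since $E_0''(0)=0$, we get $E_j''(0)=O(\ell^{-1})$ for all $j$.

Let $N=\max_j\sup|E_j'''|$. It is finite, because $H$ is smooth near the compact arcs of $W^s$. The range of $g_j$ has size $O(\ell)$, and on it Taylor's formula gives
$$|E_{j+1}^{(l)}|\le C\bigl(|\ell|^{1-l}+N|\ell|^{3-l}\bigr),\qquad l=0,1,2,3,$$
with $C$ independent of $\ell$. All derivatives of $g_j$ are $O(\ell)$, so
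$$\|E_{j+1}\circ g_j\|_{C^3}\le C'(|\ell|+N|\ell|^3).$$
Now (\ref{eq:E}) yields $N\le C''(|\ell|^{-1}+N|\ell|)$, that is, $N=O(\ell^{-1})$. As $E_0(0)=E_0''(0)=0$, we conclude that
$$E_0(\xi)=E_0'(0)\xi+O(\ell^2)\qquad\text{for }\xi=O(\ell).$$

\emph{Return to $(u,v)$.} At the point of $W^s\cap B_1$ with $u=\ell z$ we have $\xi=\ell(z-z_+)+O(\ell^2)$. There $H_\xi=H_{\xi\xi}=0$ and
$$H_\eta=\xi+O(\ell^2),\qquad H_{\xi\eta}=1+O(\ell),\qquad H_{\eta\eta}=2E_0'(0)\xi+O(\ell^2).$$
Also $\xi_u=\eta_v=1$ and $\eta_{uv}=\eta_{vv}=0$, while $\eta_u,\eta_{uu}=O(\ell)$ and $\xi_v=-\ell/P'(z_+)+O(\ell^2)$. The chain rule gives the stated values of $H_u$, $H_v$, $H_{uu}$ and $H_{uv}$. Together with (\ref{eq:E1}) it gives
$$H_{vv}=H_{\eta\eta}+2H_{\xi\eta}\xi_v=2\ell Q_+(z)+O(\ell^2),$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{AA} S.~Aubry, G.~Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990), 199--219.

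\bibitem{Ch} K.-T.~Chen, Equivalence and decomposition of vector fields about an elementary critical point, Amer. J. Math. 85 (1963), 693--722.

\bibitem{DGG} A.~Delshams, M.~Gonchenko, S.~Gonchenko, On dynamics and bifurcations of area-preserving maps with homoclinic tangencies, Nonlinearity 28 (2015); arXiv:1407.5473.

\bibitem{DGGLS} A.~Delshams, S.V.~Gonchenko, V.S.~Gonchenko, J.T.~L\'azaro, O.~Sten'kin, Abundance of attracting, repelling and elliptic periodic orbits in two-dimensional reversible maps, Nonlinearity 26 (2013), 1--33.

\bibitem{DeS} J.~De Simoi, On cyclicity-one elliptic islands of the standard map, J. Mod. Dyn. 7 (2013); arXiv:1107.3518.

\bibitem{Du94} P.~Duarte, Plenty of elliptic islands for the standard family of area preserving maps, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 359--409.

\bibitem{Du08} P.~Duarte, Elliptic isles in families of area-preserving maps, Ergodic Theory Dynam. Systems 28 (2008), 1781--1813.

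\bibitem{GL} V.G.~Gelfreich, V.F.~Lazutkin, Splitting of separatrices: perturbation theory and exponential smallness, Russian Math. Surveys 56 (2001), 499--558.

\bibitem{GG09} M.S.~Gonchenko, S.V.~Gonchenko, On cascades of elliptic periodic points in two-dimensional symplectic maps with homoclinic tangencies, Regul. Chaotic Dyn. 14 (2009), 116--136.

\bibitem{GGO} M.~Gonchenko, S.V.~Gonchenko, I.~Ovsyannikov, Bifurcations of cubic homoclinic tangencies in two-dimensional symplectic maps, Math. Model. Nat. Phenom. 12 (2017); arXiv:1606.09011.

\bibitem{GS01} S.V.~Gonchenko, L.P.~Shilnikov, On two-dimensional area-preserving mappings with homoclinic tangencies, Dokl. Math. 63 (2001), 395--399.

\bibitem{GS03} S.V.~Gonchenko, L.P.~Shilnikov, On two-dimensional area-preserving maps with homoclinic tangencies that have infinitely many generic elliptic periodic points, Zap. Nauchn. Sem. POMI 300 (2003), 155--166.

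\bibitem{GST07} S.~Gonchenko, D.~Turaev, L.~Shilnikov, Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps, Nonlinearity 20 (2007), 241--275.

\bibitem{MR97} L.~Mora, N.~Romero, Moser's invariant curves and homoclinic bifurcations, Dynam. Systems Appl. 6 (1997), 29--42.

\bibitem{Mo} J.~Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem{MMS} S.S.~Muni, R.I.~McLachlan, D.J.W.~Simpson, Homoclinic tangencies with infinitely many asymptotically stable single-round periodic solutions, arXiv:2006.01405.

\bibitem{MMS2} S.S.~Muni, R.I.~McLachlan, D.J.W.~Simpson, Unfolding globally resonant homoclinic tangencies, arXiv:2108.07476.

\bibitem{PT} G.N.~Piftankin, D.V.~Treschev, Separatrix maps in Hamiltonian systems, Russian Math. Surveys 62 (2007), 219--322.

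\bibitem{Si} C.~Sim\'o, Stability of degenerate fixed points of analytic area preserving mappings, Ast\'erisque 98--99 (1982), 184--194.

\end{thebibliography}

\end{document}
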